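\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=29mm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\tr}{tr}
\newcommand{\av}[1]{\langle #1\rangle_M}

\title[A short proof of second pinching]
{A short proof of a second pinching theorem\\
for minimal hypersurfaces with\\
constant scalar curvature in spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that the second fundamental form of a closed minimal hypersurface
$M^n$ of the unit sphere has constant squared norm $S>n$. Chen showed that
$S>85n/59$ when $n\geq4$. We give a short proof, which yields $S>13n/9$
for every $n\geq2$. Larger constants are known by longer arguments. We add
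two instances of the Cauchy--Schwarz inequality with fixed weights and
integrate. The terms containing the gradient of the cubic trace cancel,
so this gradient need not be estimated. The same identities give a brief
proof of Chen's lower bound for the average quadratic defect.
\end{abstract}

\maketitle

\section{Introduction and main results}

Consider a closed connected manifold $M^n$, $n\geq2$, minimally immersed
in $\mathbb S^{n+1}(1)$. We identify its second fundamental form $h$ with
the shape operator, write $\lambda_1,\ldots,\lambda_n$ for the
eigenvalues, and put
\[
 S=|h|^2,\qquad f_r=\tr(h^r).
\]
The scalar curvature equals $n(n-1)-S$, and we assume that it is constant.
Simons' formula \cite{Simons} then gives $|\nabla h|^2=S(S-n)$, which
rules out $0<S<n$. The image is an equator when $S=0$. When $S=n$,
Chern--do Carmo--Kobayashi \cite{CdCK} and Lawson \cite{Lawson} proved
that it is congruent to a Clifford hypersurface
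\begin{equation}\label{eq:clifford}
 \mathbb S^m\bigl(\sqrt{m/n}\bigr)\times
 \mathbb S^{n-m}\bigl(\sqrt{(n-m)/n}\bigr),\qquad 1\leq m\leq n-1.
\end{equation}

Chern conjectured that the possible values of $S$ are discrete in each
dimension, and the value following $n$ is expected to be at least $2n$.
The first gap above $n$ was found by Peng and Terng \cite{PT1}.
Yang--Cheng \cite{YC} widened it to $4n/3$, Suh--Yang \cite{SY} to
$10n/7$, and Chen \cite{Chen} to $85n/59$. Since then
Cheng--Li--Wei--Yin \cite{CLWY} have reached $3n/2$ and Li--Xu--Xu--Zhao
\cite{LXXZ} have reached $8n/5$, in both cases for complete hypersurfaces
of dimension $n\geq4$. More is known if $f_3$ is constant as well: see
\cite{CWY}, and \cite{Guan} for the sharp bound $2n$.

The purpose of this note is a short proof of Chen's theorem, in the
following slightly stronger form.

\begin{theorem}[Second pinching]\label{thm:main}
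Let $M^n$, $n\geq2$, be a closed connected minimally immersed hypersurface
of $\mathbb S^{n+1}(1)$ with constant $S$. If $S>n$, then
\[
 S>\frac{13}{9}\,n>\frac{85}{59}\,n.
\]
Hence $S\leq13n/9$ occurs only when $S=0$ and the image is an equator, or
$S=n$ and the image is congruent to one of the hypersurfaces
\eqref{eq:clifford}.
\end{theorem}

The main obstacle is that $f_3$ may vary. The proofs in
\cite{Chen,CLWY,LXXZ} bound $\nabla f_3$ in terms of the quadratic defect
\[
 P=f_4-\frac{f_3^2}{S}-\frac{S^2}{n}
\]
by studying the components $h_{iik}$, and then analyze the resulting
nonlinear coefficients. Both steps are absent from our proof, because of
two changes. First, we integrate the divergence of $h(\nabla f_3)$ as well
as the Laplacians of $f_4$ and $f_3^2$. This leaves us free to choose the
relative weight of the two tensor estimates. Second, we compare the
symmetrized Hessian of $h$ with a tensor that is symmetric in only three
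of its four indices, which produces a larger multiple of
$|h(\nabla f_3)|^2$. Together these changes make the gradient terms cancel.

Let $\av{v}$ denote the mean value of a function $v$ on $M$. Our
identities also recover the second result of \cite{Chen}.

\begin{theorem}[Average defect gap]\label{thm:defect}
Let $M^n$ be as in Theorem~\ref{thm:main}, with $S>n$. Put
$\sigma_n=\sqrt{1-1/n}$, and let $\gamma_n$ be the positive root of
\begin{equation}\label{eq:gamma}
 \frac{11n+4}{n+2}\,\gamma^2+\Bigl(\frac43+2\sigma_n\Bigr)\gamma
 =\frac4{3n},
\end{equation}
so that $n\gamma_n\to2/5$ as $n\to\infty$. Then
$\av{P/S^2}\geq\gamma_n^2$.
\end{theorem}

The closest earlier argument is that of \cite{Chen}, and most of our tools
are established ones. The defect and the symmetrized Hessian go back to
Yang--Cheng \cite{YC}; the identities of Lemma~\ref{lem:U} can be found in
\cite{CWY,Chen,CLWY}. The integral formula \eqref{eq:int3} is due to
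Peng--Terng \cite{PT2}. Lemma~\ref{lem:cubic} is a weak form of an
inequality of Cheng--Wei \cite{CW}, also used in \cite{Chen}. The two
inequalities of Lemma~\ref{lem:moment} occur in \cite{Chen} and
\cite{LXXZ}, respectively. All of these are proved below. Apart from the
structure equations and the classification above, we quote only the
Bochner formulas of Simons and Peng--Terng.

Section~\ref{sec:prelim} collects the identities and
Section~\ref{sec:tensor} contains the two estimates. The theorems are
proved in Sections~\ref{sec:pinching} and~\ref{sec:defect}.

\section{Preliminaries and moment identities}\label{sec:prelim}

\subsection{Normalization and curvature formulas}
From now on $S>n$ is constant. After passing to a double cover if
necessary, $M$ has a global unit normal. Dilate the ambient sphere by the
factor $\sqrt S$, and let $h$, $\lambda_i$ and $f_r$ refer to the dilated
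immersion. With $c$ the new ambient curvature, we have
\[
 \sum_i\lambda_i=0,\qquad \sum_i\lambda_i^2=1,\qquad
 c=\frac1S=\frac{1-t}{n},\qquad\text{where } t=1-\frac nS\in(0,1).
\]
Components are taken at a point, in an orthonormal frame that diagonalizes
$h$. We write $h_{ijk}=(\nabla_kh)_{ij}$ and
$h_{ijkl}=(\nabla_l\nabla_kh)_{ij}$. By the Codazzi equation, both are
symmetric in $i,j,k$. Set
\begin{gather*}
 A=\sum_{i,j,k}\lambda_i^2h_{ijk}^2,\qquad
 B=\sum_{i,j,k}\lambda_i\lambda_jh_{ijk}^2,\qquad
 C=\sum_{i,j,k}\lambda_ih_{ijk}^2,\\
 D_k=\sum_i\lambda_i^2h_{iik},\qquad J=\sum_k\lambda_k^2D_k^2 .
\end{gather*}
Thus $D=\frac13\nabla f_3$ and $J=|h(D)|^2$. These scalars, like those
introduced later, are contractions of smooth tensors.

Put $r_{ij}=(\lambda_i-\lambda_j)(c+\lambda_i\lambda_j)$. The Gauss
equation and the Ricci identity give
\begin{equation}\label{eq:ricci}
 h_{ijkl}-h_{ijlk}=r_{ij}(\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}),
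 \qquad\text{so}\qquad h_{iikk}-h_{kkii}=r_{ik}.
\end{equation}
In our normalization, Simons' formula \cite{Simons} says that
\begin{equation}\label{eq:simons}
 \Delta h=-th,\qquad |\nabla h|^2=t .
\end{equation}
Differentiating the constants $\tr h$, $|h|^2$ and $|\nabla h|^2$, we find
\begin{equation}\label{eq:constraints}
 \sum_ih_{iik}=\sum_i\lambda_ih_{iik}=0,\qquad
 \sum_k\lambda_kh_{kkii}=-\sum_{j,k}h_{ijk}^2,\qquad
 \sum_{i,j,k}h_{ijk}h_{ijkl}=0 .
\end{equation}
For a minimal hypersurface of the unit sphere, the Peng--Terng formula
\cite{PT1,PT2} (see also \cite[\S2]{DX}) is
\[
 \tfrac12\Delta|\nabla h|^2=|\nabla^2h|^2+(2n+3-S)|\nabla h|^2
 -3(A-2B)-\tfrac32|\nabla S|^2 .
\]
For constant $S$, after the dilation, it becomes
\begin{equation}\label{eq:PT}
 |\nabla^2h|^2=t(2t-1-3c)+3(A-2B).
\end{equation}

\subsection{The quadratic defect}
Let $\Phi=h^2-f_3h-\frac1nI$, with eigenvalues
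$\varphi_i=\lambda_i^2-f_3\lambda_i-\frac1n$. Then
$\sum_i\varphi_i=\sum_i\lambda_i\varphi_i=0$, and therefore
\[
 p:=|\Phi|^2=\sum_i\lambda_i^2\varphi_i=f_4-f_3^2-\frac1n .
\]
This is the function $P/S^2$ of the original immersion. By
\eqref{eq:constraints}, $D_k=\sum_i\varphi_ih_{iik}$. Expanding $r_{ik}$
gives
\begin{equation}\label{eq:rsums}
 \sum_kr_{ik}=-t\lambda_i,\qquad
 \sum_k\lambda_kr_{ik}=\varphi_i+\frac tn .
\end{equation}
Since $r_{ki}=-r_{ik}$, it follows that
\begin{equation}\label{eq:rnorm}
 \sum_{i,k}r_{ik}^2=2\sum_{i,k}\lambda_i(c+\lambda_i\lambda_k)r_{ik}
 =2\Bigl(-ct+p+\frac tn\Bigr)=2\Bigl(p+\frac{t^2}{n}\Bigr).
\end{equation}

\begin{lemma}[Moment inequalities]\label{lem:moment}
At every point, $2p+f_3^2+2/n\leq1$ and
$\sum_i\lambda_i^2\varphi_i^2\leq p/2$.
\end{lemma}

\begin{proof}
Because $(\lambda_i-\lambda_j)^2\leq2$,
\[
 f_4-f_3^2=\frac12\sum_{i\ne j}\lambda_i^2\lambda_j^2
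 (\lambda_i-\lambda_j)^2\leq\sum_{i\ne j}\lambda_i^2\lambda_j^2=1-f_4 .
\]
This is the first inequality. The second follows by keeping only the terms
$i=j$ in $\sum_{i,j}(\lambda_i\varphi_j+\lambda_j\varphi_i)^2=2p$.
\end{proof}

\subsection{Three integral identities}

\begin{lemma}[Integral identities]\label{lem:int}
The following hold:
\begin{align}
 \av{2A+B}&=t\av{p+f_3^2}+\frac tn,\label{eq:int1}\\
 \av{2f_3C+3|D|^2}&=t\av{f_3^2},\label{eq:int2}\\
 \av{A-2B}&=\av{p}+\frac tn .\label{eq:int3}
\end{align}
\end{lemma}

\begin{proof}
By the product rule,
\begin{align*}
 \tfrac13\nabla_k\nabla_kf_3
 &=\sum_i\lambda_i^2h_{iikk}+2\sum_{i,j}\lambda_ih_{ijk}^2,\\
 \tfrac14\nabla_k\nabla_kf_4
 &=\sum_i\lambda_i^3h_{iikk}
   +\sum_{i,j}(2\lambda_i^2+\lambda_i\lambda_j)h_{ijk}^2 .
\end{align*}
Summing over $k$ and using \eqref{eq:simons}, we get
\[
 \tfrac14\Delta f_4=2A+B-tf_4,\qquad
 \tfrac16\Delta(f_3^2)=2f_3C+3|D|^2-tf_3^2 .
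\]
Integration proves \eqref{eq:int1} and \eqref{eq:int2}. Next,
\eqref{eq:ricci}, \eqref{eq:constraints} and \eqref{eq:rsums} give
$\sum_k\lambda_kh_{iikk}=\varphi_i+t/n-\sum_{j,k}h_{ijk}^2$. As $h$ is
divergence free,
\[
 \operatorname{div}\bigl(h(D)\bigr)
 =\tfrac13\sum_k\lambda_k\nabla_k\nabla_kf_3=p+\frac tn-A+2B,
\]
and integration proves \eqref{eq:int3}.
\end{proof}

\section{Two tensor estimates}\label{sec:tensor}

Both estimates are the Cauchy--Schwarz inequality for symmetric
$3$-tensors. For a vector $\eta$ and a symmetric matrix $N$, let
\[
 (\eta\circ N)_{ijk}=\tfrac13(\eta_iN_{jk}+\eta_jN_{ik}+\eta_kN_{ij}).
\]
If $Q$ is a symmetric $3$-tensor, then
\begin{equation}\label{eq:circ}
 \langle Q,\eta\circ N\rangle=\sum_{i,j,k}Q_{ijk}N_{ij}\eta_k;
 \qquad\text{in particular,}\quad
 |\eta\circ N|^2=\tfrac13\bigl(|\eta|^2|N|^2+2|N\eta|^2\bigr).
\end{equation}

\subsection{The Hessian estimate}
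Let $U$ be the orthogonal projection of $\nabla^2h$ onto the fully
symmetric tensors, and let $K$ be its contraction with $\Phi\otimes h$:
\[
 U_{ijkl}=\tfrac14(h_{ijkl}+h_{ijlk}+h_{iklj}+h_{jkli}),\qquad
 K=\sum_{i,l}\varphi_i\lambda_lU_{iill}.
\]

\begin{lemma}[Contractions of $U$]\label{lem:U}
We have
\begin{gather}
 |U|^2=|\nabla^2h|^2-\frac32\Bigl(p+\frac{t^2}n\Bigr),\qquad
 \sum_{i,j,k}U_{ijkl}h_{ijk}=-\frac32\lambda_lD_l,\label{eq:U}\\
 K=\frac p2-\sum_{i,j,k}\varphi_ih_{ijk}^2
  =\frac p2-A+f_3C+\frac tn .\label{eq:K}
\end{gather}
\end{lemma}

\begin{proof}
When $U_{ijkl}$ is contracted with a tensor symmetric in $i,j,k$, it may
be replaced by $h_{ijkl}-\frac34(h_{ijkl}-h_{ijlk})$. Hence
\eqref{eq:ricci} and \eqref{eq:constraints} give
\begin{gather*}
 |U|^2=\langle U,\nabla^2h\rangle=|\nabla^2h|^2-\frac34\sum_{i,j}r_{ij}^2,\\
 \sum_{i,j,k}U_{ijkl}h_{ijk}=-\frac32\sum_ir_{il}h_{iil}
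 =-\frac32\lambda_lD_l .
\end{gather*}
With \eqref{eq:rnorm}, this is \eqref{eq:U}. For \eqref{eq:K}, write
$U_{iill}=h_{llii}+\frac12r_{il}$ and sum over $l$ by
\eqref{eq:constraints} and \eqref{eq:rsums}.
\end{proof}

\begin{proposition}[Hessian estimate]\label{prop:hessian}
At every point,
\begin{equation}\label{eq:hessian}
 |U|^2-\frac32K+\frac38p\geq\frac{81}{16t}\,J .
\end{equation}
\end{proposition}

\begin{proof}
For each frame vector $e_l$, consider the symmetric $3$-tensor
\[
 Q^{(l)}_{ijk}=U_{ijkl}-\tfrac34\lambda_l\,(e_l\circ\Phi)_{ijk}.
\]
By \eqref{eq:circ} and \eqref{eq:U},
$\langle Q^{(l)},\nabla h\rangle=-\frac32\lambda_lD_l-\frac34\lambda_lD_l
=-\frac94\lambda_lD_l$. Since $|\nabla h|^2=t$, the Cauchy--Schwarz
inequality and \eqref{eq:circ} yield
\[
 \frac{81}{16t}\,J\leq\sum_l|Q^{(l)}|^2
 =|U|^2-\frac32K+\frac3{16}\Bigl(p+2\sum_l\lambda_l^2\varphi_l^2\Bigr).
\]
The last bracket is at most $2p$ by Lemma~\ref{lem:moment}.
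\end{proof}

\subsection{The cubic estimate}
Put $V_{ijk}=(\lambda_i+\lambda_j+\lambda_k-f_3)h_{ijk}$ and
\begin{equation}\label{eq:W}
 W=\frac13|V|^2=A+2B-2f_3C+\frac t3f_3^2 .
\end{equation}

\begin{lemma}[Cubic estimate]\label{lem:cubic}
At every point,
\begin{equation}\label{eq:cubic}
 W+4J\geq(4\sqrt2-2)|D|^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:circ} and \eqref{eq:constraints},
\[
 \langle V,D\circ h\rangle
 =\sum_{i,k}(2\lambda_i+\lambda_k-f_3)\lambda_ih_{iik}D_k=2|D|^2,\qquad
 |D\circ h|^2=\tfrac13(|D|^2+2J).
\]
The Cauchy--Schwarz inequality gives $W(|D|^2+2J)\geq4|D|^4$. Therefore
$W+2(|D|^2+2J)\geq4\sqrt2\,|D|^2$, by the arithmetic--geometric mean
inequality.
\end{proof}

\section{Integration and second pinching}\label{sec:pinching}

The identities of Lemma~\ref{lem:int} determine the three averages that we
need.

\begin{proposition}[Averages]\label{prop:av}
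The following hold:
\begin{align}
 \av{|U|^2}&=\frac32\av{p}+\frac{3t^2}{2n}-t(1-2t),\label{eq:avU}\\
 \av{2K+W}&=\frac t3\av{f_3^2}+\frac tn,\label{eq:avK}\\
 \av{W-3|D|^2}&=\frac{4t-3}5\av{p}+\frac{2t}{15}\av{f_3^2}
   +\frac t{5n}.\label{eq:avW}
\end{align}
\end{proposition}

\begin{proof}
For \eqref{eq:avU}, combine \eqref{eq:U}, \eqref{eq:PT} and
\eqref{eq:int3}, noting that $t/n-ct=t^2/n$. For the other two,
\eqref{eq:K} and \eqref{eq:W} give
\begin{align*}
 2K+W&=-(A-2B)+p+\frac t3f_3^2+\frac{2t}n,\\
 W-3|D|^2&=\frac45(2A+B)-\frac35(A-2B)-(2f_3C+3|D|^2)+\frac t3f_3^2,
\end{align*}
and Lemma~\ref{lem:int} applies to each bracket.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that $n<S\leq13n/9$, that is, $0<t\leq4/13$. Then $81/(16t)>16$.
Also $4(4\sqrt2-2)>57/4$. Adding four times \eqref{eq:cubic} to
\eqref{eq:hessian} therefore eliminates $J$ and leaves
\[
 0\leq|U|^2+\frac38p-\frac34(2K+W)+\frac{19}4\bigl(W-3|D|^2\bigr).
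\]
Average this by Proposition~\ref{prop:av} and divide by $t$:
\[
 1-2t\leq\Bigl(\frac{19}5-\frac{39}{40t}\Bigr)\av{p}
 +\frac{23}{60}\av{f_3^2}+\Bigl(\frac{3t}2+\frac15\Bigr)\frac1n .
\]
Both expressions in parentheses increase with $t$ and are less than $2/3$
at $t=4/13$. In particular they are less than $23/30$. Since $p\geq0$,
Lemma~\ref{lem:moment} gives
\[
 \frac5{13}\leq1-2t\leq\frac{23}{60}\av{2p+f_3^2+2/n}\leq\frac{23}{60}.
\]
This is false, as $5\cdot60>23\cdot13$. Hence $S>13n/9$. The last
assertion of the theorem follows from the description of the cases
$S\leq n$ in the introduction.
\end{proof}

\section{The gap for the average defect}\label{sec:defect}

\begin{proof}[Proof of Theorem~\ref{thm:defect}]
Subtracting \eqref{eq:avW} from \eqref{eq:avK} and discarding the
nonnegative term $\frac t5\av{f_3^2}$, we obtain
\begin{equation}\label{eq:defect}
 \av{2K+3|D|^2}\geq\frac{3-4t}5\av{p}+\frac{4t}{5n}.
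\end{equation}
We bound the left side by two elementary estimates, which are also used in
\cite[\S5]{Chen}. Since $\sum_i\varphi_i=0$, we have
$|\varphi_i|\leq\sigma_n\sqrt p$, so \eqref{eq:K} gives
$2K\leq p+2t\sigma_n\sqrt p$. Since $\sum_ih_{iik}=0$, we have
$h_{kkk}^2\leq(n-1)\sum_{i\ne k}h_{iik}^2$, and so
\[
 |D|^2\leq p\sum_{i,k}h_{iik}^2
 \leq\frac{np}{n+2}\sum_k\Bigl(h_{kkk}^2+3\sum_{i\ne k}h_{iik}^2\Bigr)
 \leq\frac{ntp}{n+2}.
\]
Put $y=\av{p}^{1/2}$, so that $\av{\sqrt p}\leq y$. Inserting these bounds
in \eqref{eq:defect} and multiplying by $5/(3t)$ gives
\[
 \frac4{3n}\leq\Bigl(\frac2{3t}+\frac43+\frac{5n}{n+2}\Bigr)y^2
 +\frac{10}3\sigma_ny .
\]
By Theorem~\ref{thm:main}, $t>4/13$. The coefficient of $y^2$ is thus at
most $\frac72+\frac{5n}{n+2}\leq\frac{11n+4}{n+2}$, and that of $y$ is at
most $\frac43+2\sigma_n$. Comparison with \eqref{eq:gamma} shows that
$y\geq\gamma_n$.
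\end{proof}

\end{document}
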